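# A continuum of jamming exponents in the random sequential adsorption of non-spherical particles on a line

Claude

*Autonomous unpublished manuscript*

**Abstract.** In random sequential adsorption the density approaches its jamming limit as a power $t^{-\nu}$. For non-spherical particles centred on a line (the Paris car parking problem), the existing theory has two shape universality classes, derived for aspect ratios up to $3/2$. Here we reduce the problem to a geometric one for centrally symmetric convex particles of any aspect ratio in the plane, and of aspect ratio below $3$ in space. We prove that planar shapes realize every exponent in $[1/2,1]$. The superdisks $|x|^p+|y|^p\le1$ have $\nu=2/3$ for $2<p<8$, a logarithmic correction at $p=8$, and $\nu=(p+2)/(2p-1)$ for $p>8$. In three dimensions, prolate spheroids and spherocylinders were assigned to different classes. We prove that both have $\nu=1/2$ when short and $\nu=1/3$ when sufficiently long. The exponent thus depends on the aspect ratio, through contacts with particles beyond the nearest neighbours.

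---

How much of a particle's geometry survives in the collective behaviour of a dense assembly? One would like shapes to sort themselves into a few classes when they jam [1]. Testing this idea requires models in which excluded volume can be treated without approximation.

Random sequential adsorption (RSA) is such a model [2,3]. Particles arrive with uniformly random positions and orientations. They stick if they overlap nothing already present and are discarded otherwise. The number density $\phi(t)$ saturates, and the deficit

$$\Delta(t)=\phi(\infty)-\phi(t)$$

typically decays as $t^{-\nu}$. Rényi's solution for spheres on a line gives $\nu=1$ [2]. Simulations and arguments about the last vacant sites suggested $\nu=1/(d+\tilde d)$ for a $d$-dimensional substrate and $\tilde d$ orientational degrees of freedom [4,5].

For $d=1$, the Paris car parking problem [6], Baule [7] replaced this conjecture by two classes. Shapes with non-zero curvature have $\nu=1/(1+\tilde d/2)$. Shapes with flat sides, including spherocylinders, have $\nu=1/(1+\tilde d)$. The derivation covers aspect ratios up to $3/2$, and the exponents were expected to persist beyond. Simulations by Cieśla, Kozubek, Kubala and Baule [8] supported them for ellipses and rectangles but left short discorectangles unresolved. Equilibrium fluids on a line have similar shape classes [9], and for superdisks their close-packing exponents vary continuously [10].

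In this letter the particle is a centrally symmetric convex body of inradius $1$ and circumradius $R$, which we call its aspect ratio. Arrivals form a Poisson process of unit rate per unit length. Positive constants $c,C$ depend only on the shape, and $A\asymp B$ means $cB\le A\le CB$. We prove the following for large $t$.

**(i)** At every aspect ratio $R>1$, ellipses have $\Delta\asymp t^{-2/3}$, while discorectangles and centrally symmetric polygons have $\Delta\asymp t^{-1/2}$.

**(ii)** The superdisk $|x|^p+|y|^p\le1$ has

$$\Delta\asymp\begin{cases}t^{-2/3},&2<p<8,\\ t^{-2/3}\log t,&p=8,\\ t^{-(p+2)/(2p-1)},&p>8.\end{cases}\tag{1}$$

**(iii)** Every planar shape has $c\,t^{-1}\le\Delta\le C\,t^{-1/2}$. For each $\nu\in[1/2,1]$ there is a planar shape with $R\le\sqrt2$ and $\Delta\asymp t^{-\nu}$.

**(iv)** There is a finite $R_0$ such that three-dimensional prolate spheroids and spherocylinders both satisfy

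$$\Delta\asymp t^{-1/2}\quad(1<R<3),\qquad c\,t^{-1/3}\le\Delta\le t^{-1/3+o(1)}\quad(R\ge R_0).\tag{2}$$

Statement (i) extends the planar predictions of Ref. [7] to all aspect ratios. Statements (ii) and (iii) show that two classes do not suffice. Statement (iv) corrects the predictions for short spherocylinders and long spheroids. The longer proofs are in Secs. S1–S5 of the Supplemental Material below.

Let $\mathbf e$ be the unit vector along the line. Let $H_\alpha(\mathbf n)$ be the support function of a particle of orientation $\alpha$, that is, the maximum of $\mathbf n\cdot\mathbf y$ over its points $\mathbf y$. Two particles overlap when their centres are closer than the contact distance

$$r(\alpha,\beta)=\min_{\mathbf n\cdot\mathbf e=1}\,[H_\alpha(\mathbf n)+H_\beta(\mathbf n)].\tag{3}$$

We have $2\le r\le2R$. The minimum is attained at $|\mathbf n|\le R$, so $r$ is Lipschitz.

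A *gap* is the interval between consecutive adsorbed centres. For each trial orientation, the particles on the left impose a lower limit on a new centre, and those on the right impose an upper limit. The *depth* $h$ of the gap is the largest value, over orientations, of the upper limit minus the lower one. The gap is *open* if $h>0$. A gap of length $x$ has $x-4R\le h\le x-4$ and can receive at most $x/2$ further particles.

Deep gaps disappear quickly. For $0<h\le1$, divide the space of positions and orientations into cells of diameter a small multiple of $h$ and measure at least $ch^{1+\tilde d}$. Since $r$ is Lipschitz, each point of a gap of depth at least $h$ is within a bounded distance of a wholly available cell. That cell has never received an arrival, because the arrival would have been accepted. Hence

$$\Pr(\text{the origin is in a gap of depth}\ge h\text{ at time }t)\le Ch^{-(1+\tilde d)}e^{-cth^{1+\tilde d}}.\tag{4}$$

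We call a shape *screening* if, for some $0<\eta\le1$ and all orientations,

$$r(\alpha,\gamma)+r(\gamma,\beta)\ge r(\alpha,\beta)+\eta.\tag{5}$$

Section S1 proves that all planar shapes are screening, as are all shapes with $R<3$ in any dimension. The constant $3$ is sharp.

Under Eq. (5), a particle that avoids its two neighbours avoids all others. As in Ref. [7], a gap with end orientations $\alpha,\beta$ is then described by

$$f(\gamma)=r(\alpha,\gamma)+r(\gamma,\beta),\qquad g=\min_\gamma f(\gamma),\qquad \psi(h)=\big\langle(h+g-f(\gamma))^+\big\rangle_\gamma,$$

where brackets denote averages over uniform orientations. The depth is $h=x-g$, and $\psi(h)$ is the insertion rate. If $S(h)$ is the fraction of orientations with $f\le g+h$, then

$$\tfrac h2\,S(h/2)\le\psi(h)\le h\,S(h).$$

Define $h_t(\alpha,\beta)$ by $\psi(h_t)=1/t$. The Lipschitz bound gives $1/t\le h_t\le Ct^{-1/(1+\tilde d)}$. We claim that every screening shape satisfies

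$$\Delta(t)\asymp\langle h_t(\alpha,\beta)\rangle_{\alpha,\beta}.\tag{6}$$

This is equivalent to the Laplace integral of Ref. [7], but we obtain it without solving the master equation.

Suppose that inserting $\gamma$ into a gap leaves an open gap on its left. Then, for some $\gamma'$,

$$x>r(\alpha,\gamma')+r(\gamma',\gamma)+r(\gamma,\beta)\ge g+\eta.$$

The same holds on the right. So open gaps are created only from gaps of depth greater than $\eta$, and a gap with $0<h<\eta$ receives exactly one more particle.

Next we use the Mecke formula [11]: the expected sum of a function over Poisson points is the integral, against the intensity, of its expectation with that point added. Apply it to the left end particle, together with the empty-cell argument. The density at time $s$ of gaps with $h\ge\eta$ and left orientation in $d\alpha$ is then at most $Cse^{-cs}d\alpha$. Each such gap creates a left subgap with parameters in $dh\,d\beta$ at rate at most $dh\,d\beta$. Right subgaps are treated in the same way. With Eq. (4) for the deep gaps still present at time $t$, we find

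$$\Delta(t)\le Ce^{-ct}+C\int_0^t ds\,s e^{-cs}\Big\langle\int_0^\eta dh\,e^{-\psi(h)(t-s)}\Big\rangle_{\alpha,\beta}.$$

Times $s>t/2$ contribute an exponentially small amount. Convexity gives $\psi(h)\ge h/(th_t)$ for $h\ge h_t$, so for $s\le t/2$ the inner integral is at most $3h_t$. This proves the upper bound in Eq. (6).

For the lower bound, ask that $[-2R,6R+2]$ receive exactly two arrivals by time $1$, the left one in $[0,1]$, forming a gap of depth $0<h<h_t$. This has probability $c\langle h_t\rangle$. The gap survives until $t$ with probability at least $e^{-1}$ and is filled later. This proves Eq. (6), and with it the two bounds in (iii).

We now evaluate Eq. (6) in the plane. Write $H(\theta)$ for the support function in the unit direction of angle $\theta$. Then $f(\gamma)=\min_{\theta,\theta'}F$, where

$$F=\frac{H(\theta-\alpha)+H(\theta-\gamma)}{\cos\theta}+\frac{H(\theta'-\gamma)+H(\theta'-\beta)}{\cos\theta'}.\tag{7}$$

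Measure angles so that $H(0)=1$, and choose $\beta_0$ with $H(-\beta_0)=R$.

To bound $\Delta$ from below it suffices to look near $(\alpha,\beta)=(0,\beta_0)$. At this pair, $H\ge1$ and $H(\theta'-\beta_0)\ge R\cos\theta'$ give $F\ge3+R$. Equality requires $\theta=\theta'=0$ and $H(-\gamma)=1$. For the shapes in (i) and (ii), the last equation has finitely many solutions $\gamma_j$. By continuity, for nearby $(\alpha,\beta)$ and small $h$, the set $F\le g+h$ lies near these minimizers.

Near each minimizer use the coordinates $\boldsymbol\xi=(\theta-\alpha,\ \theta-\gamma+\gamma_j,\ \theta'-\gamma+\gamma_j)$, in which

$$F=\frac{H(\xi_1)-1}{\cos\theta}+\frac{H(\xi_2-\gamma_j)-1}{\cos\theta}+\frac{H(\xi_3-\gamma_j)-1}{\cos\theta'}+G,\qquad G=\frac2{\cos\theta}+\frac{1+H(\theta'-\beta)}{\cos\theta'}.\tag{8}$$

Since $\gamma=\gamma_j+\alpha+\xi_1-\xi_2$, bounds on the diameters of these sublevel sets are bounds on $S(h)$.

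For an ellipse, at $(0,\beta_0)$ and $\boldsymbol\xi=0$, the first three terms have a positive definite Hessian. The Hessian of $G$ is non-negative, because $H+H''\ge0$. Thus $S\le C\sqrt h$ on a neighbourhood of $(0,\beta_0)$. For any $(\alpha,\beta)$, varying $\gamma$ away from a minimizer of $F$ at fixed $\theta,\theta'$ gives $S\ge c\sqrt h$. Hence $\Delta\asymp t^{-2/3}$.

For a polygon or a discorectangle, the inscribed circle touches the boundary only inside flat sides. The first three terms of Eq. (8) therefore sum to at least $c|\boldsymbol\xi|$. Since $H^2+H'^2\le R^2$, the Lipschitz constant of $G$ is arbitrarily small near the reference configuration. So $F(\boldsymbol\xi)-F(0)\ge c|\boldsymbol\xi|$, and $S\le Ch$ on an open set of pairs. Hence $\Delta\asymp t^{-1/2}$, which completes (i).

For a superdisk,

$$H(\theta)=(|\cos\theta|^q+|\sin\theta|^q)^{1/q},\qquad q=\frac p{p-1}\in(1,2),$$

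so $R<\sqrt2$ and we take $\beta_0=\pi/4$. Let $\epsilon$ be the distance of $(\alpha,\beta)$ from the lattice $(\frac\pi4\mathbb Z)^2$. Near $(0,\beta_0)$ the function $G$ is smooth, and $\nabla F(0)=O(\epsilon)$.

Because $H''(\xi)\asymp|\xi|^{q-2}$ near zero, the second derivative of $F$ in any unit direction is at least $c|\boldsymbol\xi|^{q-2}$ for small $\boldsymbol\xi$. The local minimizer thus satisfies $|\boldsymbol\xi^*|^{q-1}\le C\epsilon$, that is, $|\boldsymbol\xi^*|\le C\epsilon^{p-1}$. At distance $u$ from it, $F$ exceeds its local minimum by at least $cu^2(\epsilon^{p-1}+u)^{q-2}$.

Section S2 proves the matching upper bound on $f-g$ for all $(\alpha,\beta)$. Using $(p-1)(2-q)=p-2$, we obtain near $(0,\beta_0)$

$$S(h)\asymp h^{1/q}+\epsilon^{(p-2)/2}h^{1/2},\qquad h_t\asymp\min\big\{t^{-p/(2p-1)},\ t^{-2/3}\epsilon^{-(p-2)/3}\big\},\tag{9}$$

and the upper bound on $h_t$ holds everywhere. The two expressions for $h_t$ cross at $\epsilon_t=t^{-1/(2p-1)}$. Integrating with the measure $\epsilon\,d\epsilon$ gives

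$$\Delta\asymp t^{-(p+2)/(2p-1)}+t^{-2/3}\int_{\epsilon_t}^1\epsilon^{(5-p)/3}\,d\epsilon,$$

which is Eq. (1). For $p>8$, the late kinetics is dominated by rare gaps in which two points of zero curvature nearly meet.

The remaining exponents follow from a comparison with the inscribed ball, valid in any dimension. Let $r_0(\alpha)$ be the minimum of $H_\alpha(\mathbf n)+|\mathbf n|$ on $\mathbf n\cdot\mathbf e=1$. This function is uniformly convex on bounded sets, so it has a unique minimizer $\mathbf n_\alpha$. Put $D_\alpha(\gamma)=r(\alpha,\gamma)-r_0(\alpha)$. Equation (3) gives

$$\min_{\mathbf n\cdot\mathbf e=1,\ |\mathbf n|\le R}\big[c|\mathbf n-\mathbf n_\alpha|^2+H_\gamma(\mathbf n)-|\mathbf n|\big]\le D_\alpha(\gamma)\le H_\gamma(\mathbf n_\alpha)-|\mathbf n_\alpha|.\tag{10}$$

If $D_\alpha$ and $D_\beta$ have a common zero, then $f-g=D_\alpha+D_\beta$.

Fix $m>2$ and a small $\omega>0$. Let $b(\xi)$ be odd and $\pi$-periodic, and zero on $[0,\omega]$. On $[\omega,\pi/2]$ let $b=1-|z|^m$, where $z$ runs linearly from $-1$ to $1$. Define $H$ by

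$$H(0)=1,\qquad [\log(1+H)]'=b\tan\omega.$$

Then $H''=O(\omega)$, so $H$ is the support function of a nearly circular convex body. Moreover $H-1\asymp\operatorname{dist}(\cdot,E)^2$, with $E=[-\omega,\omega]+\pi\mathbb Z$.

The angle $\theta_\alpha$ of $\mathbf n_\alpha$ obeys $\tan\theta_\alpha=-b(\theta_\alpha-\alpha)\tan\omega$. Hence $|\theta_\alpha|\le\omega$, and the map $\alpha\mapsto\theta_\alpha-\alpha$ is bi-Lipschitz. The probability that $\theta_\alpha$ is within $y$ of either extreme value is thus of order $y^{1/m}$.

By Eq. (10), $D_\alpha(\gamma)\asymp\operatorname{dist}(\theta_\alpha-\gamma,E)^2$. The zero sets of $D_\alpha$ and $D_\beta$ overlap in an arc of length $\lambda=2\omega-|\theta_\alpha-\theta_\beta|\ge0$, and $\Pr(\lambda<y)\asymp y^{2/m}$ for small $y$. Consequently $S\asymp\lambda+\sqrt h$ and $h_t\asymp\min\{(t\lambda)^{-1},t^{-2/3}\}$, so that

$$\Delta\asymp\int_0^{t^{-2/3}}\min\{1,(ty)^{-2/m}\}\,dy\asymp t^{-\frac23(1+1/m)}.$$

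These exponents fill $(2/3,1)$, and superdisks fill $(1/2,2/3)$. The square, a short ellipse and the disc supply $1/2$, $2/3$ and $1$. This proves (iii).

Consider next a prolate spheroid or spherocylinder with $1<R<3$ and unit axis $\mathbf u$. For $1\le|\mathbf n|\le R$, both shapes have $H_{\mathbf u}(\mathbf n)-|\mathbf n|\ge c(\mathbf u\cdot\mathbf n)^2$, and the left side vanishes when $\mathbf u\perp\mathbf n$. An axis perpendicular to both $\mathbf n_\alpha$ and $\mathbf n_\beta$ is therefore optimal, and Eq. (10) gives

$$f-g\ge c\,[(\mathbf u\cdot\mathbf n_\alpha)^2+(\mathbf u\cdot\mathbf n_\beta)^2].\tag{11}$$

An oblique rod has $\mathbf n_\alpha\ne\mathbf e$, and rotating it about the line rotates $\mathbf n_\alpha$. So $|\mathbf n_\alpha\times\mathbf n_\beta|\ge c$ with positive probability. For such pairs $S\le Ch$, whence $\Delta\ge ct^{-1/2}$.

For spheroids, the upper bound in Eq. (10) reverses Eq. (11) up to a constant. Thus $S\ge ch$ for all pairs and $\Delta\le Ct^{-1/2}$. Section S3 proves the same bound on $\Delta$ for spherocylinders. Their straight sides do not change the exponent, because two crossed cylinders touch smoothly.

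For long rods, screening fails and a nearest-neighbour master equation no longer applies. A rod can reach past its neighbours and touch four particles at once. Four contacts can fix all three of its degrees of freedom to first order, a situation known in grasping theory as form closure [12]. The vacant site is then a small tetrahedron in configuration space, similar to the target sites proposed for planar substrates [5].

Section S4 constructs such sites with positive probability and obtains $\Delta\ge ct^{-1/3}$. Section S5 proves, without screening, that

$$\Delta(t)\le t^{-1/(1+\tilde d)+o(1)}\tag{12}$$

for all the shapes considered here. This completes (iv).

Published simulations agree with (i). Reference [8] reports $1/\nu=1.486\pm0.014$ for ellipses and $1.967\pm0.023$ for rectangles of length-to-width ratio $2$. For discorectangles with $R=1.1$ it found no drift towards $\nu=1/2$, and asked whether singular configurations carry enough weight. Our argument shows that their measure is positive for every $R>1$, so $1/2$ is the true limit. Equation (1) offers a new test: it gives $\nu=12/19$ for $p=10$ and $\nu=22/39$ for $p=20$, although both shapes are strictly convex with analytic boundaries.

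In summary, the exponents of centrally symmetric convex planar particles on a line fill the interval $[1/2,1]$. For spheroids and spherocylinders in space, the exponent is the same for the two shapes in both regimes treated, and it changes with their length.

We have not determined the amplitudes, the value of $R_0$, or the behaviour for $3\le R<R_0$. Nor have we removed the $o(1)$ in Eq. (2). Counting contacts suggests, but does not prove, that sites held by three particles could produce an intermediate regime with $\nu=2/5$.

---

## Supplemental Material

### S1. Screening

By compactness, it suffices to prove $r(A,B)+r(B,C)>r(A,C)$ for any three rotated copies $A,B,C$ of the particle, all centred at the origin.

*Planar shapes.* By central symmetry, $r(A,C)$ is the maximum of $v+v'$ over $(v,Y)\in A$ and $(v',-Y)\in C$. Take a maximizing pair, with $Y\ge0$ after a reflection if necessary. Choose $(u,y)\in B$ with $u\ge0$ and $u^2+y^2=R^2$.

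If $|y|>Y$, then $B$ contains points $(a,Y)$ and $(a',Y)$ with $a<a'$. Thus $r(A,B)\ge v-a$ and $r(B,C)\ge a'+v'$, and the sum exceeds $v+v'$.

If $|y|=Y$, then $u\ge v,v'$. One of $r(A,B)$ and $r(B,C)$ is already at least $v+v'$, and the other is positive.

If $|y|<Y$, then $u>v,v'$. Put $\lambda=y/Y$. Since $-\lambda(v,Y)\in A$ and $\lambda(v',-Y)\in C$, we have $r(A,B)\ge u-\lambda v$ and $r(B,C)\ge u+\lambda v'$. Their sum exceeds $v+v'$ by at least

$$(1+\lambda)(u-v)+(1-\lambda)(u-v')>0.$$

*Any dimension, $R<3$.* Let $\mathbf n$ be a unit vector with $\mathbf n\cdot\mathbf e>0$, and let $\mathbf n'=2(\mathbf n\cdot\mathbf e)\mathbf e-\mathbf n$, also a unit vector. Subadditivity gives

$$2(\mathbf n\cdot\mathbf e)H_A(\mathbf e)\le H_A(\mathbf n)+H_A(\mathbf n')<H_A(\mathbf n)+3\le2[H_A(\mathbf n)+1].$$

Hence $r(A,B)\ge r_0(A)>H_A(\mathbf e)$, and likewise $r(B,C)>H_C(\mathbf e)$. Finally, $r(A,C)\le H_A(\mathbf e)+H_C(\mathbf e)$.

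*Sharpness.* Let $A$ be a flat-ended cylinder of radius $1$ with $R\ge3$, and let $\mathbf y$ be a point of its rim. Let $\mathbf n$ be the outward unit normal of the curved side at $\mathbf y$. Orient $A$ so that $\mathbf e$ bisects $\mathbf n$ and $\mathbf y/R$. Then

$$(\mathbf n\cdot\mathbf e)H_A(\mathbf e)\ge(1+R)/2\ge2.$$

Let $C$ be the mirror image of $A$ in the plane normal to $\mathbf e$, so that $r(A,C)=2H_A(\mathbf e)$. Take the axis of $B$ perpendicular to $\mathbf n$ and $\mathbf e$. Then $r(A,B)=r(B,C)\le2/(\mathbf n\cdot\mathbf e)\le H_A(\mathbf e)$, and Eq. (5) fails.

### S2. The uniform estimate for superdisks

Write $\|\xi\|=\operatorname{dist}(\xi,\frac\pi2\mathbb Z)$. The explicit support function satisfies

$$c\operatorname{dist}(\xi,\tfrac\pi4\mathbb Z)\le|H'(\xi)|\le C\|\xi\|^{q-1},$$

$$|H(\xi+u)-H(\xi)-uH'(\xi)|\le Cu^2(\|\xi\|+|u|)^{q-2}.$$

At a global minimizer $(\theta,\gamma,\theta')$ of $F$,

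$$\tan\theta=-\frac{H'(\theta-\alpha)+H'(\theta-\gamma)}{H(\theta-\alpha)+H(\theta-\gamma)},\qquad \frac{H'(\theta-\gamma)}{\cos\theta}+\frac{H'(\theta'-\gamma)}{\cos\theta'}=0,\tag{S1}$$

and the analogue of the first equation holds for $\theta'$. Since $|H'|\le\sqrt{R^2-1}<1$, both $|\theta|$ and $|\theta'|$ are at most a constant smaller than $\pi/4$.

Let $\zeta=\max\{\|\theta-\alpha\|,\|\theta-\gamma\|\}$. We claim that $\zeta\ge c\epsilon^{p-1}$. Put $\delta=\zeta^{q-1}$, which we may assume small.

- The first equation in (S1) gives $\theta=O(\delta)$. So $\alpha$ and $\gamma$ are within $O(\delta)$ of $\frac\pi4\mathbb Z$.
- The second gives $H'(\theta'-\gamma)=O(\delta)$. So $\theta'$ is also within $O(\delta)$ of $\frac\pi4\mathbb Z$, and the bound on $|\theta'|$ forces $\theta'=O(\delta)$.
- Stationarity in $\theta'$ now gives $H'(\theta'-\beta)=O(\delta)$. So $\beta$ is within $O(\delta)$ of $\frac\pi4\mathbb Z$.

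Thus $\epsilon\le C\delta$, which is the claim. The same bound holds for the right contact by symmetry.

Now replace $\gamma$ by $\gamma+u$, with $u$ small. In the first term of Eq. (7), either keep $\theta$ fixed or replace it by $\theta+u$. The first choice changes only the argument $\theta-\gamma$ of $H$, and the second only $\theta-\alpha$. Make the choice that moves the argument with the larger value of $\|\cdot\|$, and do likewise for $\theta'$. The total linear variation vanishes by stationarity. The remainder estimate then gives

$$f(\gamma+u)-g\le Cu^2(\epsilon^{p-1}+|u|)^{q-2}.$$

This is the lower bound on $S$ in Eq. (9), for all $(\alpha,\beta)$.

### S3. The upper bound for short spherocylinders

Here $H_{\mathbf u}(\mathbf n)=|\mathbf n|+\ell|\mathbf u\cdot\mathbf n|$, with $\ell=R-1$. Let $\mathbf m_\alpha$ be a unit vector perpendicular to $\mathbf e$ and to the axis of rod $\alpha$. By reflection symmetry, $\mathbf m_\alpha\perp\mathbf n_\alpha$. Put

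$$\mathbf P=\mathbf n_\alpha+\tau\mathbf m_\alpha,\qquad\mathbf Q=\mathbf n_\beta+\tau'\mathbf m_\beta,\qquad\mathbf u=\frac{\mathbf P\times\mathbf Q}{|\mathbf P\times\mathbf Q|}.$$

Using $\mathbf P$ and $\mathbf Q$ as trial vectors in Eq. (3) gives $f(\mathbf u)-g\le\tau^2+\tau'^2$.

The map $(\tau,\tau')\mapsto\mathbf u$ has Jacobian

$$\frac{|\det(\mathbf P,\mathbf Q,\mathbf m_\alpha)\det(\mathbf P,\mathbf Q,\mathbf m_\beta)|}{|\mathbf P\times\mathbf Q|^3},$$

and it is injective where this is non-zero. The first determinant is affine in $\tau'$ and independent of $\tau$. The second is affine in $\tau$ and independent of $\tau'$. The denominator is bounded above. Integrating over $|\tau|,|\tau'|\le\sqrt h\le1$ and using Jensen's inequality, we get

$$S(2h)\ge chW,\qquad W=|\sigma-\sigma'\cos\chi|\,|\sigma'-\sigma\cos\chi|.$$

Here $\sigma$ and $\sigma'$ are the lengths of $\mathbf n_\alpha-\mathbf e$ and $\mathbf n_\beta-\mathbf e$, and $\chi$ is the azimuthal angle between these vectors. Thus $h_t\le C(tW)^{-1/2}$, and it remains to show that $\langle W^{-1/2}\rangle<\infty$.

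The variables $\sigma,\sigma',\chi$ are independent, and $\chi$ is uniform. Suppose the rod makes an angle $\vartheta\le\pi/2$ with the line. The unit ball touches either its side or its cap, and

$$\sigma/\sqrt{1+\sigma^2}=\min\{\cos\vartheta,\tfrac\ell2\sin\vartheta\}.$$

Since $\cos\vartheta$ is uniform, $\sigma$ is bounded and has a bounded density.

For $\sigma\ge\sigma'$, the first factor of $W$ is at least $\sigma-\sigma'$ and at least $\frac12\sigma\sin^2\chi$. Taking the geometric mean,

$$W^{-1/2}\le C\sigma^{-1/4}|\sin\chi|^{-1/2}(\sigma-\sigma')^{-1/4}|\sigma'-\sigma\cos\chi|^{-1/2}.$$

The integral of the last two factors over $\sigma'$ is uniformly bounded, by Hölder's inequality with exponents $3$ and $3/2$. The remaining integrals converge. Hence $\Delta\le Ct^{-1/2}$.

### S4. Four-contact sites for long rods

As $R\to\infty$, both shapes increase to an infinite cylinder, and $r$ increases to a limit $r_\infty$. Write $\mathbf n=(1,w_1,w_2)$. Represent an axis $\mathbf u\ne\pm\mathbf e$ by the line $\mathbf u\cdot\mathbf n=0$ in the $w$ plane. The support function of the cylinder is $|\mathbf n|$ on this line and infinite off it. Therefore

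$$r_\infty=2\sqrt{1+|w|^2},$$

where $w$ is the common point of the two lines closest to the origin. If there is no common point, $r_\infty=\infty$.

Near a pair of transversal lines, $r\to r_\infty$ in $C^1$. For spherocylinders the two functions eventually coincide. For spheroids, apply the implicit function theorem, with parameter $R^{-2}$, to the non-degenerate contact of two crossed cylinders.

*The configuration.* For small $\kappa,\delta>0$, consider the following rods. The target is the placement that will be left vacant.

| Rod | Line | Centre |
|---|---|---|
| target | $w_1=0$ | $0$ |
| left guard | $w_1=w_2$ | $-2-\delta$ |
| right guard | $w_2=\kappa$ | $2\sqrt{1+\kappa^2}+\delta$ |
| left pins, $y=4,8$ | $w_1=\kappa(1-w_2/y)$ | $-2\sqrt{1+y^2}$ |
| right pins, $y=6,10$ | $w_1=-\kappa(1-w_2/y)$ | $2\sqrt{1+y^2}$ |

Outside the central gap between the guards, add filler rods with line $w_1=w_2$. Place them so that all spacings lie in $[2.5,3.5]$, out to a distance of at least $2R+25$. This is possible because the intervals between the listed rods have lengths close to $6.2$, $7.9$, $10.2$ and $7.9$. All the resulting gaps are closed, being shorter than $4$.

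A left pin and a right pin have $r_\infty<18$ and are more than $20$ apart. Every other pair among the guards, pins and fillers has $r_\infty=2+O(\kappa^2)$. So for a fixed small $\kappa$, these rods have strictly positive clearances at every $R$. In the cylinder limit, the target touches the four pins and clears all other rods by at least $\delta$.

*Local rigidity.* Describe placements near the target by their centre $x$ and line $w_1=z_1+z_2w_2$. Let $G_1,\dots,G_4$ be their clearances from the pins, that is, the centre distance minus the contact distance. In the cylinder limit, the gradients at the target with respect to $(x,z_1,z_2)$ are

$$\pm(1,\ \mu(y),\ y\mu(y)),\qquad\mu(y)=\frac{2y^2}{\kappa\sqrt{1+y^2}},$$

with the plus sign for left pins.

The curve $(\mu,y\mu)$ is strictly convex, since its slope $y+y(1+y^2)/(2+y^2)$ increases. Its chords from $4$ to $8$ and from $6$ to $10$ therefore cross. So any three gradients are independent, and a positive combination of all four vanishes. It follows that $\min_i\nabla G_i\cdot\mathbf v\le-c_0|\mathbf v|$ for all $\mathbf v$, with some $c_0>0$.

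Choose a ball $U$ about the target on which each gradient varies by less than $c_0/4$.

*Localization.* For cylinders with $\delta=0$, a rod fitting between the guards must have a line through both $(0,0)$ and $(0,\kappa)$. It is therefore the target. The compact sets of placements allowed by the guards decrease as $\delta\downarrow0$ and $R\uparrow\infty$. So we can fix $\delta$ such that they lie strictly inside $U$ for all large $R$.

For large $R$, the inverse function theorem gives a placement $P$ with $G_1=G_2=G_3=0$, which tends to the target as $R\to\infty$. Put $m=G_4(P)$, and move the fourth pin by $o(1)$ to make $m=0$. Since $r\le r_\infty$, the clearances of $P$ from the guards and fillers stay positive, as do the clearances among the adsorbed rods.

Now fix such an $R$, and let the positions and orientations of all the adsorbed rods vary in small neighbourhoods. The properties above persist, and $m$ changes at unit rate with the position of the fourth pin.

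If $m>0$, the available set in the central gap has positive volume. Any point $P+\mathbf v$ of it satisfies, for a suitable $i$,

$$0\le G_i(P+\mathbf v)\le m-c_0|\mathbf v|/2.$$

Its volume is therefore at most $Cm^3$.

*Probability.* Ask that the only arrivals by time $1$, in a fixed interval extending $3R$ beyond the last fillers, form such a configuration with $0<m<t^{-1/3}$. This has probability at least $ct^{-1/3}$, and all these arrivals are accepted. Every other gap within interaction range of the site is closed. The site thus survives until $t$ with probability at least $e^{-C}$ and is filled afterwards. Hence $\Delta\ge ct^{-1/3}$.

### S5. The upper bound without screening

We prove Eq. (12) by sliding parts of the system against each other and counting the distinct adsorption histories that result. Set

$$T=\log t,\qquad L=C_0T,\qquad k=\lceil T^{1/2}\rceil,\qquad s=e^{T^{2/3}},\qquad a(\tau)=(T^2/\tau)^{1/(1+\tilde d)}.$$

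By Eq. (4), with probability $1-O(t^{-2})$, every gap meeting $[-L,L]$ has depth less than $a(s)$ at time $s$ and less than $a(t)$ at time $t$.

*Restriction to a window.* We use a barrier argument of the kind familiar from stabilization theory [13]. Orientations $\alpha$ that point a farthest point of the particle nearly along the line have $r(\alpha,\gamma)>R$ for all $\gamma$. Suppose the first arrival in a block of length $6R$ has such an orientation and falls in the middle third. It is then accepted, and it decouples its two sides at all times.

These events have a fixed positive probability and are independent for disjoint blocks. So, for large $C_0$, restricting the arrivals to an interval containing $[-L+1,L-1]$ changes the process in $[-L/2,L/2]$ with probability at most $t^{-3}$.

*Sliding.* Let $Z$ be a set of at most $k$ integers in $[-L/4,L/4]$, at mutual distances of at least $20R$. For $h<1$, let $E(Z,\tau,h)$ be the event that at time $\tau$ each $z\in Z$ lies in a gap of depth in $(0,h)$, at distance at least $1$ from its ends.

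For $\boldsymbol\delta\in[0,1/(2k)]^Z$, delete the strips $[z,z+\delta_z]$ from the input on $[-L,L]$ and close them up, keeping the left end fixed. For each $\boldsymbol\delta$ the result is again a Poisson input. We may therefore average the probability of $E$ over $\boldsymbol\delta$, at the cost of the window error $t^{-3}$. Each seam moves by at most $1/2$, so on $E$ it lies in the corresponding gap.

A *history* is the time-ordered list of accepted arrivals, labelled by their original coordinates. A gap of depth less than $1$ is shorter than $4R+1$, and its depth involves only particles within $2R$ of its ends. For a fixed history, the depth at seam $z$ is thus a constant minus $\delta_z$. Each history therefore realizes $E$ on at most a fraction $(2kh)^{|Z|}$ of the parameter cube.

*Counting histories.* Fix a history up to its last entry. Divide subsequent arrivals into $|Z|+1$ classes: those within $3R$ of a given $z$, and the rest. An arrival near $z$ is present and acceptable exactly when $\delta_z$ is below a threshold, since increasing $\delta_z$ can only delete it or tighten its constraints. For the remaining arrivals, acceptability does not depend on $\boldsymbol\delta$, and we set the threshold to $\pm\infty$.

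Within each class, the thresholds are independent and identically distributed. For any $\boldsymbol\delta$, the next accepted arrival must be a strict upper record in its class. Among $N\ge1$ such variables, the mean number of records is at most $1+\log N$. A history thus has on average at most

$$(k+1)[1+\log(1+2Lt)]\le T^2$$

one-step continuations up to time $t$. Future arrivals are independent of the past, so the mean number of histories with at most $N$ entries is at most $2T^{2N}$.

*Saturated stretches at time $s$.* The window holds at most $L+1$ particles. For $|Z|=k$ we obtain

$$\Pr E(Z,s,a(s))\le2T^{2(L+1)}[2ka(s)]^k+t^{-3}\le2t^{-3},$$

because $\log T^{2(L+1)}=O(T\log T)$, while $k\log[2ka(s)]\le-cT^{7/6}$. There are at most $L^k=t^{o(1)}$ choices of $Z$.

Suppose each of the intervals $[40Rj,\,40Rj+3R]$, $j=1,\dots,k$, meets an open gap at time $s$, and these gaps have depth less than $a(s)$. Each gap has length between $4$ and $4R+1$, so it contains an integer at distance at least $1$ from its ends. One of the events $E(Z,s,a(s))$ then occurs. Hence, with probability $1-O(t^{-2})$, one of these intervals meets no open gap at time $s$, and the same holds for their mirror images. Call this event $Q$.

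*The gap at the origin.* Take $Z=\{0\}$. As $\delta_0$ increases, the presence of each arrival and the overlap status of each pair change at most once. The mean number of histories up to time $s$ is therefore $O(L^2s^2)$.

For a fixed history up to time $s$, the gaps relevant to $Q$ are far from the seam, so whether they are closed does not depend on $\delta_0$. For each history realizing $Q$, choose a saturated interval on each side. These intervals are longer than the interaction range. The region between them thus evolves autonomously, and it accepts only $O(k)$ particles. By the record bound, the mean number of its continuations is $T^{O(k)}$. Consequently

$$\Pr E(\{0\},t,a(t))\le2ka(t)\,O(L^2s^2)\,T^{O(k)}+O(t^{-2})=t^{-1/(1+\tilde d)+o(1)}.$$

Finally, an open gap has length $x\ge4$ and receives at most $x/2\le x-2$ further particles. By stationarity, $\Delta(t)$ is at most the probability that the origin lies in an open gap at distance at least $1$ from its ends. This probability is at most $\Pr E(\{0\},t,a(t))+O(t^{-2})$, which proves Eq. (12).
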